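# The DAG–Wishart law as a weighted Gaussian: a short proof of the Ben-David–Li–Massam–Rajaratnam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-David, Li, Massam and Rajaratnam introduced a Wishart-type prior for an arbitrary Gaussian directed acyclic graph (DAG) model. They found its exact range of propriety, its normalizing constant, its hyper-Markov factorization, its densities on incomplete precision and covariance matrices, and its means. We give a short, self-contained proof of all these statements. Three triangular substitutions are handled by one elementary lemma. The first shows that each Cholesky column is a Gaussian vector weighted by a power of one coordinate. The other two give the densities without any matrix completion theorem.

## 1. The theorem

Fix a DAG on $\{1,\dots,p\}$, labelled so that the parent set $P_i$ of $i$ lies in $\{i+1,\dots,p\}$. Put $k_i=|P_i|$ and $F_i=\{i\}\cup P_i$.

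For a symmetric matrix $A$, write $A_I$ for a principal submatrix and $A_I^{-1}=(A_I)^{-1}$. Brackets $[\,\cdot\,]$ pad a block with zeros to size $p\times p$. Empty determinants equal $1$ and empty sums equal $0$. For $A\succ0$, the Schur complement is
$$A_{ii|P_i}=A_{ii}-A_{i,P_i}A_{P_i}^{-1}A_{P_i,i}=\det A_{F_i}/\det A_{P_i}.$$
The *incomplete matrix* $A^E=(A_{ii},A_{P_i,i})_{i\le p}$ lies in $\mathbb R^q$, where $q=p+\sum_i k_i$.

The Cholesky space is $\Theta=\prod_i\big((0,\infty)\times\mathbb R^{P_i}\big)$, with coordinates $\theta_i=(d_i,\beta_i)$. Let $D=\operatorname{diag}(d_i)$. Let $L$ be unit lower triangular, with $L_{P_i,i}=-\beta_i$ and all other off-diagonal entries zero. Set
$$\Omega=LD^{-1}L^\top,\qquad \Sigma=\Omega^{-1}.$$

These $\Sigma$ are exactly the covariance matrices of the Gaussian DAG model [10]. Indeed, take any $\Sigma\succ0$ and $X\sim N(0,\Sigma)$, and factor $\Sigma^{-1}=LD^{-1}L^\top$ with $L$ unit lower triangular. Then $L^\top X\sim N(0,D)$, so the $-L_{ji}$ are the coefficients of the regression of $X_i$ on $(X_j)_{j>i}$. The ordered Markov property says precisely that they vanish outside $P_i$.

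For $U\succ0$ and $\alpha\in\mathbb R^p$, define
$$f_{U,\alpha}(\theta)=e^{-\operatorname{tr}(\Omega U)/2}\prod_i d_i^{-\alpha_i/2},\qquad z(U,\alpha)=\int_\Theta f_{U,\alpha}\,d\theta,$$
$$\nu_i=\alpha_i-k_i-2,\qquad m_i=U_{P_i}^{-1}U_{P_i,i},\qquad s_i=U_{ii|P_i}.$$
The law $IG(a,b)$ has density proportional to $x^{-a-1}e^{-b/x}$ on $x>0$.

**Theorem 1** (Ben-David, Li, Massam and Rajaratnam [1]).

**(a) Propriety.** The integral $z(U,\alpha)$ is finite if and only if $\alpha_i>k_i+2$ for every $i$. In that case
$$z(U,\alpha)=\prod_i 2^{\alpha_i/2-1}\pi^{k_i/2}\,\Gamma(\nu_i/2)\,(\det U_{P_i})^{-1/2}s_i^{-\nu_i/2}.$$

In the remaining parts, assume this condition and let $\theta$ have the DAG–Wishart law $\pi_{U,\alpha}$, with density $f_{U,\alpha}/z(U,\alpha)$.

**(b) Strong directed hyper-Markov property.** The pairs $(d_i,\beta_i)=(\Sigma_{ii|P_i},\,\Sigma_{P_i}^{-1}\Sigma_{P_i,i})$ are mutually independent, and
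$$d_i\sim IG(\nu_i/2,\,s_i/2),\qquad \beta_i\mid d_i\sim N(m_i,\,d_iU_{P_i}^{-1}).$$

**(c) Densities on incomplete matrices.** The maps $\theta\mapsto\Omega^E$ and $\theta\mapsto\Sigma^E$ are diffeomorphisms onto open subsets of $\mathbb R^q$. In particular, $\Omega$ and $\Sigma$ are determined smoothly by $\Omega^E$ and $\Sigma^E$. On these sets, the Lebesgue densities of $\Omega^E$ and $\Sigma^E$ are respectively
$$\frac{e^{-\operatorname{tr}(\Omega U)/2}}{z(U,\alpha)}\prod_i d_i^{-\alpha_i/2+k_i+2}
\qquad\text{and}\qquad
\frac{e^{-\operatorname{tr}(\Sigma^{-1}U)/2}}{z(U,\alpha)}\prod_i\frac{(\det\Sigma_{P_i})^{\alpha_i/2-1}}{(\det\Sigma_{F_i})^{\alpha_i/2}}.$$

**(d) Laplace transform and conjugacy.** For symmetric $K$ with $U+2K\succ0$,
$$\mathbb E\,e^{-\operatorname{tr}(K\Omega)}=z(U+2K,\alpha)/z(U,\alpha).$$
Given $\theta$, let $Y_1,\dots,Y_n$ be independent $N(0,\Sigma)$, and put $W=\sum_rY_rY_r^\top$. The posterior is $\pi_{U+W,\,\alpha+n\mathbf 1}$, and the marginal likelihood is
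$$(2\pi)^{-np/2}\,z(U+W,\alpha+n\mathbf 1)/z(U,\alpha).$$

**(e) Precision mean.**
$$\mathbb E\,\Omega=\sum_i\Big(\nu_i\,[U_{F_i}^{-1}]-(\nu_i-1)\,[U_{P_i}^{-1}]\Big).$$

**(f) Covariance mean.** The matrix $\Sigma$ is integrable if and only if $\alpha_i>k_i+4$ for every $i$. In that case, with $r_i=s_i/(\nu_i-2)$, the matrix $M=\mathbb E\,\Sigma$ is given for $i=p,\dots,1$ by
$$M_{ji}=M_{j,P_i}m_i\quad(j>i),\qquad M_{ii}=r_i+\operatorname{tr}\!\big(M_{P_i}(r_iU_{P_i}^{-1}+m_im_i^\top)\big).$$

This statement collects Proposition 3.2, Theorem 4.6, Corollary 5.6, Theorem 5.9 and Proposition 5.10 of [1], together with the conjugacy formulas and the two theorems of its Supplement B. The "only if" in (f) is a small addition.

## 2. Previous proofs and what is new

The family builds on the priors of Geiger and Heckerman [6] and, for decomposable graphs, those of Letac and Massam [8]. The simplest proof of Theorem 1 that I know is in the August 2026 version of [1]. Later work such as [5] quotes the formulas it needs from [1].

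That proof has four ingredients.

1. Parts (a) and (b) come from completing a square and evaluating a Gaussian integral inside an inverse-gamma integral.
2. The coordinates in (c) rest on two completion theorems of Ben-David and Rajaratnam [2], each followed by a diffeomorphism argument. The covariance completion theorem builds a matrix layer by layer and checks positive definiteness by Schur complements.
3. The densities use two Jacobian lemmas. The first, following Roverato [9] and Khare and Rajaratnam [7], treats $\theta\mapsto\Omega^E$. The second treats $\Omega^E\mapsto\Sigma^E$ through the parametrization of Andersson and Perlman [3].
4. Part (e) uses conditional moments and the block-inverse identity.

The proof below makes two simplifications.

**One lemma replaces items 2 and 3.** We only map forward from $\Theta$, where positive definiteness is automatic. The triangular structure needed to compute a Jacobian also gives injectivity, so no completion has to be constructed. The map $\Omega^E\mapsto\Sigma^E$ never appears.

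**One observation replaces items 1 and 4.** Each column of $LD^{-1/2}$ is a centered Gaussian vector weighted by a power of its first coordinate. The normalizing integral is therefore an absolute moment of a scalar normal variable. Both the nodewise laws and the precision mean follow by comparing the weighted vector with the unweighted one.

For (a) and (b) alone, the argument in [1] is already one paragraph, and I do not claim to shorten it. The saving is in the theorem as a whole, which now needs only textbook calculus, linear algebra and properties of normal vectors.

The tools are classical. Square-root Cholesky coordinates go back to Bartlett [4] and were used for decomposable graphs in [9]. Triangular Jacobians are standard in this subject [1, 7, 9], and recursion (2) below appears in [3]. The short arguments for (d) and for the formula in (f) are those of [1].

## 3. Proof of Theorem 1

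### Three triangular substitutions

**Lemma 2.** Let $\Phi=(\Phi_1,\dots,\Phi_p):\Theta\to\mathbb R^q$ be smooth, with $\Phi_i\in\mathbb R^{1+k_i}$. Suppose that, in some ordering of the vertices, $\Phi_i$ depends only on $\theta_i$ and earlier blocks. Suppose also that, with the earlier blocks fixed, $\theta_i\mapsto\Phi_i$ is injective and has absolute Jacobian determinant $J_i>0$. Then $\Phi$ is a diffeomorphism onto an open set. It carries $f\,d\theta$ to the measure whose density at $\Phi(\theta)$ is $f(\theta)/\prod_iJ_i$.

*Proof.* If $\Phi(\theta)=\Phi(\theta')$, the blocks of $\theta$ and $\theta'$ agree one after another. The derivative of $\Phi$ is block triangular, with absolute determinant $\prod_iJ_i>0$. Apply the inverse function theorem and the change-of-variables formula. ∎

Put $t_i=d_i^{-1/2}(1,-\beta_i)\in\mathbb R^{F_i}$. Padded with zeros, this is column $i$ of $LD^{-1/2}$, so
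$$\Omega=\sum_j[t_jt_j^\top].\tag{1}$$
Since $F_j\subseteq\{j,\dots,p\}$, only the terms with $j\le i$ contribute to column $i$ of $\Omega$.

Next, $\Sigma L=L^{-\top}D$ is upper triangular with diagonal $D$. Thus $\Sigma_{ji}-\Sigma_{j,P_i}\beta_i$ equals $0$ for $j>i$ and $d_i$ for $j=i$. Equivalently,
$$\Sigma_{ji}=\Sigma_{j,P_i}\beta_i\quad(j>i),\qquad \Sigma_{ii}=d_i+\beta_i^\top\Sigma_{P_i}\beta_i.\tag{2}$$
By downward induction, $\Sigma_{\{i+1,\dots,p\}}$ depends only on the blocks $\theta_j$ with $j>i$. In particular, so does $\Sigma_{P_i}$. Taking $j\in P_i$ in (2) also gives
$$\beta_i=\Sigma_{P_i}^{-1}\Sigma_{P_i,i},\qquad d_i=\Sigma_{ii|P_i}=\det\Sigma_{F_i}/\det\Sigma_{P_i}.\tag{3}$$

Lemma 2 now applies to each row of the following table. Here $c_i$ is the contribution of the terms $j<i$ in (1).

| Map | Block $\Phi_i$ | Other blocks involved | $J_i$ |
|---|---|---|---|
| $\theta\mapsto(t_i)_i$ | $(d_i^{-1/2},\ -d_i^{-1/2}\beta_i)$ | none | $\tfrac12d_i^{-(k_i+3)/2}$ |
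| $\theta\mapsto\Omega^E$ | $(d_i^{-1},\ -d_i^{-1}\beta_i)+c_i$ | $j<i$ | $d_i^{-(k_i+2)}$ |
| $\theta\mapsto\Sigma^E$ | $(d_i+\beta_i^\top\Sigma_{P_i}\beta_i,\ \Sigma_{P_i}\beta_i)$ | $j>i$ | $\det\Sigma_{P_i}$ |

In the first two rows, solve for $d_i$ and then for $\beta_i$. In the third, solve for $\beta_i$ and then for $d_i$. This proves that each block map is injective. In the same order its derivative is block triangular, which gives the stated $J_i$.

**Proof of (c).** Apply Lemma 2 to the last two rows with $f=f_{U,\alpha}/z(U,\alpha)$. For the covariance density, substitute (3) for $d_i$.

### The weighted Gaussian

By (1), $\operatorname{tr}(\Omega U)=\sum_it_i^\top U_{F_i}t_i$. The first row of the table therefore turns $f_{U,\alpha}\,d\theta$ into a product measure with one factor per vertex.

Fix a vertex, drop its index, and write $t=(\tau,y)$ with $\tau=d^{-1/2}$. Its factor is
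$$2\tau^{\nu-1}\mathbf 1_{\{\tau>0\}}\,e^{-t^\top U_Ft/2}\,dt
\;=\;C\cdot2\tau^{\nu-1}\mathbf 1_{\{\tau>0\}}\,\gamma(dt),\tag{4}$$
where
$$\gamma=N(0,U_F^{-1}),\qquad C=(2\pi)^{(k+1)/2}(s\det U_P)^{-1/2}.$$
Under $\gamma$, the coordinate $\tau$ has variance $\det U_P/\det U_F=1/s$, by Cramer's rule.

**Proof of (a).** The mass of (4) is $C\,\mathbb E_\gamma|\tau|^{\nu-1}$. This is positive, and it is finite exactly when $\nu>0$. It then equals
$$C\,(2/s)^{(\nu-1)/2}\,\frac{\Gamma(\nu/2)}{\sqrt\pi}
=2^{\alpha/2-1}\pi^{k/2}\,\Gamma(\nu/2)\,(\det U_P)^{-1/2}s^{-\nu/2}.$$
Multiply over the vertices, using Tonelli's theorem.

**Proof of (b).** The pairs are independent because the measure is a product, and (3) expresses them in terms of $\Sigma$. To find their laws, put
$$h=y+\tau m=U_P^{-1}(U_Ft)_P.$$
Under $\gamma$ we have $\operatorname{Cov}(U_Ft,t)=I$ and $\operatorname{Cov}(U_Ft)=U_F$. Hence $h$ is independent of $\tau$ and has law $N(0,U_P^{-1})$.

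The weight in (4) involves only $\tau$, so it preserves both facts. It gives $\tau$ a density proportional to $\tau^{\nu-1}e^{-s\tau^2/2}$ on $\tau>0$, so $s\tau^2\sim\chi^2_\nu$. The stated laws follow from
$$d=\tau^{-2},\qquad \beta=-y/\tau=m-\sqrt d\,h.\tag{5}$$

**Proof of (e).** Write $t=\tau w+(0,h)$ with $w=(1,-m)$. The weight changes $\mathbb E\tau^2$ from $1/s$ to $\nu/s$ and leaves $h$ unchanged. The second moment of $t$, without and with the weight, is therefore
$$[U_F^{-1}]=\tfrac1s[ww^\top]+[U_P^{-1}],\qquad
\mathbb E\,[tt^\top]=\tfrac\nu s[ww^\top]+[U_P^{-1}].\tag{6}$$
Eliminate $ww^\top$ and sum over the vertices using (1).

### The remaining parts

**Proof of (d).** We have $e^{-\operatorname{tr}(K\Omega)}f_{U,\alpha}=f_{U+2K,\alpha}$. Since $\det\Sigma=\prod_id_i$, the likelihood times $f_{U,\alpha}$ equals $(2\pi)^{-np/2}f_{U+W,\,\alpha+n\mathbf 1}$. Integrate both identities and normalize.

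Every linear functional of $\Omega^E$ has the form $\operatorname{tr}(K\Omega)$: keep the diagonal coefficients, halve the edge coefficients, and put zeros elsewhere. So the formula includes the ordinary Laplace transform of $\Omega^E$.

**Proof of (f).** By (2), $\Sigma_{ii}\ge d_i$. Since $s_i/d_i\sim\chi^2_{\nu_i}$, the mean of $d_i$ is infinite for $\nu_i\le2$ and equals $r_i$ for $\nu_i>2$. This proves necessity.

If every $\nu_i>2$, then (5) gives $\mathbb E\beta_i=m_i$ and $\mathbb E\beta_i\beta_i^\top=m_im_i^\top+r_iU_{P_i}^{-1}$. The block $\theta_i$ is independent of $\Sigma_{\{i+1,\dots,p\}}$. Downward induction in (2) thus shows that every entry of $\Sigma$ is integrable, and taking expectations in (2) gives the recursion. This completes the proof of Theorem 1. ∎

## 4. Two consequences

**The Hausdorff density.** By (c), the remaining lower-triangular entries of $\Omega$ are a smooth function $\varphi$ of $\Omega^E$. In lower-triangular coordinates, the precision model is the graph of $\varphi$, with area element $\det(I+\varphi'^{\top}\varphi')^{1/2}$. Dividing the first density in (c) by this factor gives the density of $\Omega$ with respect to $q$-dimensional Hausdorff measure. This is the theorem of Supplement C of [1], in whose notation $\varphi'=C_\psi A_\psi^{-1}$ after identically zero rows are omitted.

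**The mean covariance stays in the model.** Remark 5.11 of [1] says that the DAG completion of $\mathbb E(\Sigma^E)$ generally differs from $\mathbb E\Sigma$. In fact the two always agree.

**Corollary 3.** If every $\nu_i>2$, then $M=\mathbb E\Sigma$ equals $\Sigma(\bar\theta)$, where
$$\bar\beta_i=m_i,\qquad \bar d_i=r_i\big(1+\operatorname{tr}(M_{P_i}U_{P_i}^{-1})\big).$$
Hence $M$ is the unique covariance matrix in the DAG model with $M^E=\mathbb E(\Sigma^E)$.

*Proof.* As a mean of positive definite matrices, $M$ is positive definite, so $\bar d_i>0$. The recursion in (f) is exactly (2) for $\bar\theta$, and (2) determines the matrix. Uniqueness follows from (c). ∎

The corresponding warning in [1] about the precision mean is correct. For the DAG $2\to1\leftarrow3$, every precision matrix in the model satisfies $\Omega_{23}-\Omega_{12}\Omega_{13}/\Omega_{11}=0$. By (6), the same expression evaluated at $\mathbb E\Omega$ equals $(U_{\{2,3\}}^{-1})_{23}$, which is nonzero whenever $U_{23}\ne0$.
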